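\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newcommand{\what}{\widehat}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\liea}{\mathfrak a}
\newcommand{\la}{\lambda}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of $L^p$ heat asymptotics]{A short proof of the $L^p$-asymptotics for the heat and fractional heat equations on Riemannian symmetric spaces of noncompact type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Naik, Ray and Sarkar showed that on a Riemannian symmetric space $G/K$ of noncompact type, a $K$-invariant solution of the heat or fractional heat equation is asymptotic in $L^p$ to a multiple of the fundamental solution, the multiple depending on $p$. We give a short proof of their theorem, for all $p\in[1,\infty]$, all orders $\alpha\in(0,1]$ and the same initial data, which requires none of the known estimates or asymptotic formulae for the heat kernel. In the difficult range $1\le p<2$, it consists in applying the binomial theorem in the commutative algebra of $K$-biinvariant functions.
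\end{abstract}

\maketitle

\section{Introduction and main result}

The starting point of this article is a classical property of the Gaussian kernel $h_t$ of $\R^n$ (see \cite{Vaz-3}): for $f\in L^1(\R^n)$ with integral $M$, and for $1\le p\le\infty$,
\begin{equation}\label{euclid}
\lim_{t\to\infty}\|h_t\|_p^{-1}\|f\ast h_t-Mh_t\|_p=0.
\end{equation}

Now let $X=G/K$ be a Riemannian symmetric space of noncompact type. For $\alpha\in(0,1]$ let $h_t^\alpha$ be the convolution kernel of $e^{-t(-\Delta)^\alpha}$, so that $h_t^1=h_t$ is the heat kernel of $X$. The remaining notation is explained in Section \ref{prelim}. On $X$, the constant $M$ has to be replaced by a value of the spherical Fourier transform $\what f$ which depends on $p$. For $p\in[1,2]$, put $\gamma_p=\frac2p-1$ and
\[
\mathcal L^p(G//K)=\bigl\{f:G\to\C \text{ measurable, $K$-biinvariant}\ \big|\ \what{|f|}(i\gamma_p\rho)<\infty\bigr\}.
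\]
Our purpose is to give a simple proof of the following result of Naik, Ray and Sarkar \cite[Theorems 1.1 and 1.3]{NRS}.

\begin{thm}\label{main}
Let $\alpha\in(0,1]$.
\begin{enumerate}
\item[(a)] For $1\le p\le2$ and every $f\in\mathcal L^p(G//K)$,
\[
\lim_{t\to\infty}\|h_t^\alpha\|_p^{-1}\|f\ast h_t^\alpha-\what f(i\gamma_p\rho)h_t^\alpha\|_p=0.
\]
\item[(b)] For $2<p\le\infty$ and every $f\in\mathcal L^2(G//K)$,
\[
\lim_{t\to\infty}\|h_t^\alpha\|_p^{-1}\|f\ast h_t^\alpha-\what f(0)h_t^\alpha\|_p=0.
\]
\end{enumerate}
\end{thm}

The case $p=\alpha=1$ is due to V\'azquez \cite{Vaz-2} for real hyperbolic spaces and to Anker, Papageorgiou and Zhang \cite{APZ} in general. The case $p=1$, $\alpha=\frac12$ is due to Papageorgiou \cite{P1}.

The difficulty of the theorem lies in the range $p<2$. The proof in \cite{NRS} takes the case $p=\alpha=1$ from \cite{APZ}. For $1<p<2$ it uses the sharp heat kernel bounds of \cite{AJ,AO} to locate the region where $h_t$ concentrates in $L^p$. In that region it estimates the solution through Harish-Chandra's expansion, bounds for the $\mathsf c$-function and the Paley--Wiener theorem. A separate argument, based on estimates for the stable subordinator and for $\|h_t^\alpha\|_p$, then gives $\alpha<1$.

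Papageorgiou \cite{P2} later found a shorter proof for $\alpha=1$. It rests on the concentration theorem and the pointwise asymptotic formula of Anker and Ji \cite[Theorems 4.1.2 and 5.1.1]{AJ}. Unlike ours, it also covers data which are not $K$-invariant. The analogues for affine buildings \cite{PT} and homogeneous trees \cite{P3} likewise go through a fine analysis of the kernel. On real hyperbolic spaces, Ca\~nizo, G\'arriz and Mar\'in \cite{CGM} have recently treated $p=\alpha=1$, with rates, by entropy methods and logarithmic Sobolev inequalities.

The proof given here uses none of these tools, and it is the same for every $\alpha$. Besides basic spherical analysis it needs only Herz's convolution inequality, which is also used in \cite{NRS}, and the tail bound for the binomial distribution. For $1\le p<2$ the idea is as follows. After a normalization, the kernel at time $1$ is a convex combination $\theta u+(1-\theta)v$ of non-negative functions, where $u$ is any prescribed normalized function in $C_c(G//K)$. We expand the $n$-th convolution power by the binomial theorem. Replacing one of the $n$ factors by $u$ multiplies the $j$-th term by $j/(n\theta)$, and this is close to $1$ except for terms of exponentially small total weight. Those terms are negligible because, by H\"older's inequality, the $L^p$ norm of the normalized kernel does not decay exponentially.

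\begin{rem}
This mechanism is borrowed from the strong ratio limit theorem for random walks, which goes back to Chung and Erd\H os \cite{CE}. The closest version is Neveu's proof \cite{Nev}, an adaptation of which appears in \cite[Section 4]{ADG}; see also \cite{KO,Ger,Woe}. In the $L^1$ norm, binomial expansions of commuting Markov operators are familiar from Foguel's work on the zero-two law \cite{Fog1,Fog2}. Our contribution is to observe that, combined with Herz's inequality, the method gives the $L^p$ statement on $X$. For $p\ge2$ we follow the Fourier argument of \cite[Proposition 3.1 and Remark 3.5]{NRS}, with a normalization which makes the estimates for $\|h_t\|_p$ used there unnecessary.
\end{rem}

Section \ref{prelim} lists the standard facts that we use. Section \ref{proof} contains the whole proof of Theorem \ref{main}.

\section{Preliminaries}\label{prelim}

\subsection{Symmetric space}
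Throughout, $G$ is a connected noncompact semisimple Lie group with finite center and $K$ is a maximal compact subgroup. Functions on $X=G/K$ are regarded as right $K$-invariant functions on $G$. We write $\|\cdot\|_p$ for the norm of $L^p(G)$ and $p'$ for the exponent conjugate to $p$. Fix an Iwasawa decomposition $G=N(\exp\liea)K$, and let $A(x)\in\liea$ be the middle component of $x\in G$. We identify $\liea$ with its dual by the Killing form. As usual, $W$ is the Weyl group, $\liea_+$ is the positive chamber, and $\rho$ is half the sum of the positive roots counted with multiplicity.

The symbol $G//K$ indicates $K$-biinvariant functions. Convolution is defined by $f_1\ast f_2(x)=\int_Gf_1(y)f_2(y^{-1}x)\,dy$. By Gelfand's theorem, \emph{the convolution algebra $L^1(G//K)$ is commutative}.

\subsection{Spherical Fourier analysis}
General references are \cite[Chapter IV]{Hel} and \cite{GV}. For $\la\in\liea_\C$, the spherical function and the spherical Fourier transform are
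\[
\varphi_\la(x)=\int_Ke^{\langle i\la+\rho,A(kx)\rangle}\,dk,\qquad
\what f(\la)=\int_Gf(x)\varphi_{-\la}(x)\,dx.
\]
Thus $\varphi_\la(e)=1$, $\varphi_\la>0$ for $\la\in i\liea$, and $|\varphi_\la|\le\varphi_0$ for $\la\in\liea$. The function $\varphi_\la(x)$ is $K$-biinvariant in $x$ and $W$-invariant in $\la$. For $K$-biinvariant functions,
\begin{equation}\label{mult}
f\ast\varphi_\la=\what f(\la)\varphi_\la,\qquad \what{f_1\ast f_2}(\la)=\what{f_1}(\la)\what{f_2}(\la),
\end{equation}
whenever the integrands are non-negative or the integrals converge absolutely. We also have
\begin{equation}\label{phiLr}
\varphi_{-i\gamma_q\rho}\in L^r(G)\qquad\text{for } 1<q\le2,\quad q'<r\le\infty.
\end{equation}
Indeed, $\varphi_{-i\gamma_q\rho}(\exp H)\le C(1+|H|)^de^{-\frac2{q'}\langle\rho,H\rangle}$ on $\liea_+$ for some constants $C,d$ \cite[Section 4.6]{GV}, while the Haar measure has density $O(e^{2\langle\rho,H\rangle})$ in polar coordinates.

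Let $\sigma$ be the Plancherel measure on $\liea$. Its density is positive almost everywhere and grows at most polynomially. By the Plancherel theorem, every $W$-invariant $F\in L^1(\sigma)\cap L^2(\sigma)$ satisfies
\begin{equation}\label{planch}
\Bigl\|\int_\liea F(\la)\varphi_\la\,d\sigma(\la)\Bigr\|_2^2=\int_\liea|F|^2\,d\sigma.
\end{equation}
Finally, Herz's inequality (\cite[Theorem 7]{Her}, see also \cite{Cow}) states that for $1\le p\le2$, $f\in\mathcal L^p(G//K)$ and $\psi\in L^p(G//K)$,
\begin{equation}\label{herz}
\|f\ast\psi\|_p\le\what{|f|}(i\gamma_p\rho)\,\|\psi\|_p.
\end{equation}

\subsection{Heat and fractional heat kernels}
Fix $\alpha\in(0,1]$. The kernels $h_t^\alpha$, $t>0$, are strictly positive, belong to $L^1(G//K)$, and satisfy $h_t^\alpha\ast h_s^\alpha=h_{t+s}^\alpha$. Moreover, for $x\in G$ and $1\le q\le2$,
\begin{align}
h_t^\alpha(x)&=\int_\liea e^{-t\omega(|\la|)}\varphi_\la(x)\,d\sigma(\la),
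&\omega(r)&=(r^2+|\rho|^2)^\alpha,\label{inv}\\
\what{h_t^\alpha}(i\gamma_q\rho)&=e^{-t\beta(q)},
&\beta(q)&=\bigl((1-\gamma_q^2)|\rho|^2\bigr)^\alpha.\label{beta}
\end{align}
For $\alpha=1$ these are the basic properties of the heat kernel. They pass to $\alpha<1$ by Fubini's theorem, since $h_t^\alpha=\int_0^\infty h_\tau\,\eta_t^\alpha(\tau)\,d\tau$, where $\eta_t^\alpha$ is the probability density with Laplace transform $s\mapsto e^{-ts^\alpha}$. By \eqref{inv}, $h_t^\alpha$ is continuous and bounded. In particular it lies in every $L^p(G)$.

\section{Results for the heat and fractional heat kernels}\label{proof}

We first dispose of the range $p\ge2$.

\begin{proposition}\label{large}
If $2\le p\le\infty$ and $f\in\mathcal L^2(G//K)$, then
\[
\lim_{t\to\infty}\|h_t^\alpha\|_p^{-1}\|f\ast h_t^\alpha-\what f(0)h_t^\alpha\|_p=0.
\]
\end{proposition}

\begin{proof}
By \eqref{inv}, $d\mu_t(\la)=h_t^\alpha(e)^{-1}e^{-t\omega(|\la|)}\,d\sigma(\la)$ is a probability measure on $\liea$. As $\omega$ is strictly increasing, for $r>0$ and $t\ge1$ we have
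\[
\mu_t\{|\la|\ge2r\}\le\frac{e^{-(t-1)\omega(2r)}\,h_1^\alpha(e)}{e^{-t\omega(r)}\,\sigma\{|\la|\le r\}}\longrightarrow0\qquad(t\to\infty).
\]
Hence the $\mu_t$-integral of any bounded continuous function tends to its value at $0$.

Since $|\varphi_\la|\le\varphi_0$, the $W$-invariant function $F=\what f-\what f(0)$ is bounded and continuous on $\liea$. From \eqref{mult} and \eqref{inv} we get
\begin{equation}\label{diff}
f\ast h_t^\alpha-\what f(0)h_t^\alpha=\int_\liea F(\la)e^{-t\omega(|\la|)}\varphi_\la\,d\sigma(\la).
\end{equation}
Here Fubini's theorem applies because $|f|\ast\varphi_0=\what{|f|}(0)\varphi_0$ is finite. For $p=2$, formula \eqref{planch} now gives
\[
\|h_t^\alpha\|_2^{-2}\|f\ast h_t^\alpha-\what f(0)h_t^\alpha\|_2^2=\int_\liea|F|^2\,d\mu_{2t}\longrightarrow0.
\]
For $p>2$ we have $\varphi_0\in L^p(G)$ by \eqref{phiLr}, and \eqref{diff} gives
\[
h_t^\alpha(e)^{-1}\|f\ast h_t^\alpha-\what f(0)h_t^\alpha\|_p\le\|\varphi_0\|_p\int_\liea|F|\,d\mu_t\longrightarrow0.
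\]
It remains to check that $\liminf_{t\to\infty}\|h_t^\alpha\|_p/h_t^\alpha(e)>0$. This is clear for $p=\infty$. For $p<\infty$ it follows from Fatou's lemma, because
\[
\frac{h_t^\alpha(x)}{h_t^\alpha(e)}=\int_\liea\varphi_\la(x)\,d\mu_t(\la)\longrightarrow\varphi_0(x)>0,\qquad x\in G.\qedhere
\]
\end{proof}

We turn to the main case, and fix $p\in[1,2)$ from now on. Put
\[
\mathcal P=\bigl\{u\in L^1(G//K)\ \big|\ u\ge0,\ \what u(i\gamma_p\rho)=1\bigr\},\qquad g_t=e^{t\beta(p)}h_t^\alpha.
\]
Then $g_t\in\mathcal P$ by \eqref{beta}, and $g_t\ast g_s=g_{t+s}$. The set $\mathcal P$ is closed under convolution by \eqref{mult}, and \eqref{herz} gives
\begin{equation}\label{contr}
\|u\ast\psi\|_p\le\|\psi\|_p,\qquad u\in\mathcal P,\quad\psi\in L^p(G//K).
\end{equation}

\begin{proposition}\label{lower}
For every $c>0$, $\ \lim_{t\to\infty}e^{-ct}\|g_t\|_p^{-1}=0$.
\end{proposition}

\begin{proof}
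Since $\beta$ is continuous, there is $q\in(p,2)$ with $\beta(q)-\beta(p)<c$. By \eqref{beta} and H\"older's inequality,
\[
e^{-t(\beta(q)-\beta(p))}=\what{g_t}(i\gamma_q\rho)\le\|g_t\|_p\,\|\varphi_{-i\gamma_q\rho}\|_{p'}.
\]
The last norm is finite by \eqref{phiLr}, as $p'>q'$.
\end{proof}

The next proposition is the key step.

\begin{proposition}\label{key}
If $u\in\mathcal P\cap C_c(G//K)$, then
\[
\lim_{t\to\infty}\|g_t\|_p^{-1}\|u\ast g_{t-1}-g_t\|_p=0.
\]
\end{proposition}

\begin{proof}
As $g_1$ is continuous and strictly positive, there is $\theta\in(0,1)$ with $\theta u\le g_1$. Thus
\[
g_1=\theta u+(1-\theta)v\qquad\text{for some } v\in\mathcal P.
\]
Write $t\ge2$ as $t=n+s$, with $n\ge1$ an integer and $1\le s<2$. For $0\le j\le n$ put
\[
b_j=\binom nj\theta^j(1-\theta)^{n-j},\qquad w_j=u^{\ast j}\ast v^{\ast(n-j)}\ast g_s,
\]
where zeroth powers are omitted. Then $w_j\ge0$, and $\|w_j\|_p\le\|g_s\|_p\le\|g_1\|_p$ by \eqref{contr}. Since $L^1(G//K)$ is commutative, we may expand $g_t=g_1^{\ast n}\ast g_s$ and $g_{t-1}=g_1^{\ast(n-1)}\ast g_s$ by the binomial theorem. Using $\binom{n-1}{j-1}=\frac jn\binom nj$, we obtain
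\begin{equation}\label{binom}
g_t=\sum_{j=0}^nb_jw_j,\qquad \theta\,u\ast g_{t-1}=\sum_{j=0}^n\frac jn\,b_jw_j.
\end{equation}
Let $\delta>0$ and $J=\{j\mid |j/n-\theta|>\delta\}$. All the terms in \eqref{binom} are non-negative and $|j/n-\theta|\le1$, so pointwise on $G$,
\[
\theta\,|u\ast g_{t-1}-g_t|\le\sum_{j=0}^n\Bigl|\frac jn-\theta\Bigr|\,b_jw_j\le\delta g_t+\sum_{j\in J}b_jw_j.
\]
The tail bound for the binomial distribution \cite[Theorem 1]{Hoe} states that $\sum_{j\in J}b_j\le2e^{-2\delta^2n}$. Taking $L^p$ norms and using $n>t-2$, we conclude that
\begin{equation}\label{quant}
\theta\,\frac{\|u\ast g_{t-1}-g_t\|_p}{\|g_t\|_p}\le\delta+2\|g_1\|_p\,\frac{e^{-2\delta^2(t-2)}}{\|g_t\|_p}.
\end{equation}
The last term tends to zero by Proposition \ref{lower}, and $\delta$ is arbitrary.
\end{proof}

\begin{proof}[\textbf{Completion of the proof of Theorem \ref{main}}]
Proposition \ref{large} gives part (b) and the case $p=2$ of part (a). For $1\le p<2$, since $g_t$ is a positive multiple of $h_t^\alpha$, we must show that
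\[
E_tf:=\|g_t\|_p^{-1}\bigl(f\ast g_t-\what f(i\gamma_p\rho)g_t\bigr)
\]
tends to zero in $L^p(G)$ for every $f\in\mathcal L^p(G//K)$.

Suppose first that $f\in\mathcal P\cap C_c(G//K)$. Then $f\ast f$ lies in the same set, and
\[
f\ast g_t-g_t=(f\ast f\ast g_{t-1}-g_t)-f\ast(f\ast g_{t-1}-g_t).
\]
Proposition \ref{key}, applied to $u=f\ast f$ and to $u=f$, together with \eqref{contr}, shows that $E_tf\to0$. By linearity the same holds for all $f\in C_c(G//K)$. This space is dense in the weighted $L^1$ space $\mathcal L^p(G//K)$, whose norm is $\what{|f|}(i\gamma_p\rho)$. Since $\|E_tf\|_p\le2\what{|f|}(i\gamma_p\rho)$ for all $t$ by \eqref{herz}, the convergence extends to all of $\mathcal L^p(G//K)$.
\end{proof}

\begin{rem}
The known norm estimates were not needed above, but inserting them gives a rate. Let $\ell=\dim\liea$ and $1\le p<2$. Then $\|g_t\|_p\ge C t^{-\ell/(2p')}$ for some $C>0$ and all large $t$, by \cite[Proposition 4.1.1]{AJ} for $\alpha=1$ and \cite[Lemma 3]{CGM2} for $\alpha<1$. Choosing $\delta^2=\ell\,t^{-1}\log t$ in \eqref{quant}, we get $\|E_tf\|_p=O\bigl(\sqrt{t^{-1}\log t}\,\bigr)$ for every $f\in C_c(G//K)$. We do not claim that this rate is optimal.
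\end{rem}

\end{document}
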